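\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Gs}{\mathsf G}
\newcommand{\As}{\mathsf A}
\newcommand{\Us}{\mathsf U}
\newcommand{\rs}{\mathsf r}
\newcommand{\af}{\mathfrak a}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\df}{def}

\begin{document}

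\title[Stability of entropy rigidity]{Stability of entropy rigidity for Hitchin representations of Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the entropy rigidity theorem of Potrie--Sambarino and Canary--Zhang--Zimmer, valid for Hitchin representations of all non-elementary Fuchsian groups. For a functional in the interior of the cone spanned by the simple roots, the critical exponent is close to its upper bound if and only if the representation is almost Fuchsian on a subgroup of almost full growth. The estimate is polynomial and uniform in the group. In particular, it determines when equality holds for infinitely generated groups. We also show that this criterion fails on the boundary of the cone, even for functionals which are rigid for finitely generated groups.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
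\tableofcontents

\section{Introduction}

Using Higgs bundles, Hitchin \cite{hitchin} singled out a component of the $\PSL(d,\Rb)$-character variety of a closed surface group which contains a copy of Teichm\"uller space. Labourie \cite{labourie} proved that its points are Anosov, and Fock and Goncharov \cite{FG} described them by positive maps from the circle to the flag manifold $\Fc$. This description makes sense for any non-elementary Fuchsian group $\Gamma$, finitely generated or not. As in Canary--Zhang--Zimmer \cite{CZZ}, we call $\rho:\Gamma\to\PSL(d,\Rb)$ \emph{Hitchin} if the limit set of $\Gamma$ admits a continuous, positive, $\rho$-equivariant map to $\Fc$.

This paper concerns the Hitchin representations whose growth is maximal or nearly maximal. Let $\alpha_1,\dots,\alpha_{d-1}$ be the simple roots, and let $\kappa$ and $\nu$ be the Cartan and Jordan projections. We say that $\phi=\sum c_k\alpha_k$ is \emph{normalized} if $c_k\ge0$ and $\sum c_k=1$. We write $c_\phi=\min_kc_k$, and say that $\phi$ is \emph{interior} if it is normalized and $c_\phi>0$. The Hilbert length and all the fundamental weights are multiples of interior functionals. Let $\delta^\phi(\rho)$ be the critical exponent of the series $\sum_{\gamma\in\Gamma}e^{-s\phi(\kappa(\rho(\gamma)))}$.

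Canary, Zhang and Zimmer \cite[Thm.\ 1.1 and Cor.\ 1.7]{CZZ} proved that
\[\delta^\phi(\rho)\le1\]
for every normalized $\phi$. When $\Gamma$ is geometrically finite, they identified $\delta^\phi(\rho)$ with the $\phi$-entropy of $\rho$ and listed the cases of equality. If $\phi$ is interior, equality holds exactly when $\Gamma$ is a lattice and $\rho(\Gamma)$ lies in an irreducible copy of $\PSL(2,\Rb)$. The case of closed surfaces is due to Potrie and Sambarino \cite{PS}.

It is natural to ask when equality holds for infinitely generated groups, and what can be said when it almost holds. In neither case should one expect a conclusion about all of $\rho$. Indeed, if $\rho$ is Fuchsian on a subgroup with critical exponent close to $1$, then $\delta^\phi(\rho)$ is close to $1$ however $\rho$ behaves elsewhere (compare \cite{BHMM}). Our main result says that, up to small errors, this is the only way to approach equality.

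By a \emph{Schottky representation} we mean a faithful convex cocompact representation $j$ of a finitely generated non-abelian free group into $\PSL(2,\Rb)$. We write $\delta(j)$ for its critical exponent and $\ell$ for translation length in $\Hb^2$.

\begin{definition}
A subgroup $\Gamma'\subset\Gamma$ is \emph{$\epsilon$-Fuchsian} for $\rho$ if it has a Schottky representation $j$ such that $\delta(j)\ge1-\epsilon$ and
\[\big|\alpha_k(\nu(\rho(\gamma)))-\ell(j(\gamma))\big|\le\epsilon\,\ell(j(\gamma))\]
for all $\gamma\in\Gamma'$ and all $k$. The \emph{defect} $\df(\rho)$ is the infimum of the $\epsilon\in(0,1)$ for which such a subgroup exists. If there are none, we set $\df(\rho)=1$.
\end{definition}

\begin{theorem}[see Theorem \ref{thm:main body}]\label{thm:main}
For each $d\ge2$ there is a constant $c(d)>0$ with the following property. If $\Gamma$ is a non-elementary Fuchsian group, $\rho:\Gamma\to\PSL(d,\Rb)$ is Hitchin and $\phi$ is normalized, then
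\[1-2\df(\rho)\ \le\ \delta^\phi(\rho)\ \le\ 1-c(d)\,c_\phi\,\df(\rho)^{16}.\]
\end{theorem}

There is no assumption of finite generation, bounded geometry or divergence of the Poincar\'e series. To our knowledge the upper bound is new even for closed surfaces and $d=3$. As an immediate consequence we obtain the case of equality.

\begin{corollary}\label{cor:equality}
Let $\rho$ be a Hitchin representation of a non-elementary Fuchsian group $\Gamma$, and let $\phi$ be interior. Then $\delta^\phi(\rho)=1$ if and only if $\Gamma$ has an $\epsilon$-Fuchsian subgroup for every $\epsilon>0$. In this case $\delta^\psi(\rho)=1$ for every normalized $\psi$.
\end{corollary}

There is a corresponding statement for the critical exponent $\delta_X(\rho)$ of the action on the symmetric space $X$. Here $X$ is scaled so that an irreducible copy of $\PSL(2,\Rb)$ preserves a plane of curvature $-1$. It strengthens \cite[Cor.\ 1.12]{CZZ}.

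\begin{corollary}[see Corollary \ref{cor:X body}]\label{cor:X}
There is $c'(d)>0$ such that every Hitchin representation $\rho$ of a non-elementary Fuchsian group into $\PSL(d,\Rb)$ satisfies
\[1-2\df(\rho)\le\delta_X(\rho)\le1-c'(d)\df(\rho)^{16}.\]
\end{corollary}

Corollary \ref{cor:equality} cannot hold for all normalized $\phi$, since $\delta^{\alpha_k}(\rho)=1$ for every Hitchin representation of a lattice. However, most functionals on the boundary of the cone are rigid for finitely generated groups. For example, if $d\ge6$ is even and $\phi=\frac12(\alpha_1+\alpha_3)$, then by \cite[Thm.\ 1.1]{CZZ} a geometrically finite group attains equality only at a Fuchsian representation of a lattice. One might expect Corollary \ref{cor:equality} to extend to all such functionals. It does not.

\begin{theorem}[see Section \ref{sec:boundary}]\label{thm:example}
If $d\ge4$ is even, there exist an infinitely generated Fuchsian group $\Gamma$ and a Hitchin representation $\rho:\Gamma\to\PSL(d,\Rb)$ such that $\df(\rho)\ge\frac12$, but $\delta^\phi(\rho)=1$ for every convex combination $\phi$ of $\alpha_1,\alpha_3,\dots,\alpha_{d-1}$.
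\end{theorem}

We do not characterize equality for infinitely generated groups when $c_\phi=0$, and we do not claim that the exponent $16$ is optimal.

\medskip

We now discuss earlier work. Crampon \cite{crampon} proved rigidity of the Hilbert entropy for closed strictly convex projective manifolds. Pozzetti--Sambarino--Wienhard \cite{PSW} and Kim--Zimmer \cite{KZ} proved entropy rigidity theorems for Anosov groups with Lipschitz limit sets. Yao extended the bound $\delta^\phi\le1$ to $\Theta$-positive representations, showing that equality forces a geometrically finite group to be a lattice \cite{yao1}, and studied rigidity for maximal representations \cite{yao2}. The closest result for infinitely generated groups that we know is \cite[Thm.\ 1.5]{CZZ3}, which yields rigidity when the Poincar\'e series diverges at its critical exponent. Song \cite{song} proved a stability theorem for the volume entropy of a fixed closed hyperbolic manifold of dimension at least three.

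The proof of Theorem \ref{thm:main} has three steps. First, a positive curve carries one length measure for each simple root, given by the monotone coordinates used in \cite[Prop.\ 11.1]{CZZ} and \cite{yao1}. Where these measures are nearly proportional, the curve is close to a Veronese curve. Second, if $\delta^\phi(\rho)$ is close to $1$, then at most scales they are all nearly proportional to the counting measure on a large piece of an orbit. Applying this to group elements and to their inverses gives a finite subset of $\rho(\Gamma)\backslash\PGL(d,\Rb)$ which is almost invariant under two opposite unipotents. This step adapts the principle that nearly maximal entropy implies near invariance, as in R\"uhr \cite{ruhr}, and the multiscale analysis of Hochman \cite{hochman}. Third, we turn this finite set into a free subgroup. The idea of this step comes from L.\ Bowen's construction of free groups in lattices \cite{bowen}, and we estimate the critical exponent with a test function, following Brooks \cite{brooks}.

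\section{Background}

Throughout, the constants implied by $O(\cdot)$ depend only on $d$, and Fuchsian groups are non-elementary.

\subsection{Linear algebra}
Let $\Gs=\PGL(d,\Rb)$. In estimates, its elements are represented by matrices of determinant $\pm1$. Let $\af$ be the space of traceless diagonal matrices, $\af^+$ the positive Weyl chamber, and $\As=\exp\af$. The fundamental weights $\omega_k$ satisfy $\alpha_k=2\omega_k-\omega_{k-1}-\omega_{k+1}$, where $\omega_0=\omega_d=0$, and $e^{\omega_k(\nu(g))}$ is the spectral radius of $\Ext^kg$. For $b\in\af$, define $b^*\in\af$ by $\alpha_k(b^*)=\alpha_{d-k}(b)$.

Let $\Us^+$ and $\Us^-$ be the upper and lower unitriangular groups, and let $F^\pm$ be the flag fixed by $\Us^\pm$. Let $\Us^\pm_{>0}\subset\Us^\pm$ be the semigroup of matrices all of whose non-trivial minors are positive. We recall from \cite{lusztig} that $\Us^+_{>0}F^-=\Us^-_{>0}F^+$, that $\Us^+_{>0}\Us^-_{>0}\As$ is the set of totally positive matrices, and that such matrices map the closure of $\Us^+_{>0}F^-$ into $\Us^+_{>0}F^-$. The entries $\chi_k(u)=u_{k,k+1}$ define homomorphisms $\chi_k:\Us^+\to\Rb$. Positivity of the $2\times2$ minors gives
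\begin{equation}\label{eq:tp}
0<u_{ij}\le\chi_i(u)\chi_{i+1}(u)\cdots\chi_{j-1}(u)\qquad(u\in\Us^+_{>0},\ i<j).
\end{equation}

In $\PSL(2,\Zb)$ we set
\[R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad P=RS.\]
Then $S^2=P^3=1$, $R=PS$ and $L=P^{-1}S=SR^{-1}S$. Let $E$ be the matrix with ones on the superdiagonal and zeros elsewhere. Let $\iota:\PSL(2,\Rb)\to\Gs$ be the irreducible representation which preserves diagonal matrices and has $\iota(R)=\exp E$. Then $\iota(R)\in\Us^+_{>0}$ and $\iota(L)\in\Us^-_{>0}$. The involution $w=\iota(S)$ satisfies
\[wF^\pm=F^\mp,\qquad w\Us^\pm_{>0}w=(\Us^\mp_{>0})^{-1},\qquad we^bw=e^{-b^*}.\]
Let $D_t\in\As$ be the element with $\alpha_k(\log D_t)=\log t$ for all $k$. Thus $\iota(R^a)=D_a\iota(R)D_a^{-1}$ and $\iota(L^a)=D_a^{-1}\iota(L)D_a$.

\subsection{Hitchin representations}
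A tuple of flags is \emph{positive} if it is a $\Gs$-translate of
\[(F^+,F^-,u_1F^-,u_1u_2F^-,\dots,u_1\cdots u_mF^-)\]
with $u_i\in\Us^+_{>0}$. Positivity is preserved by cyclic permutations, reversal and passing to subtuples \cite{FG}. A map from a subset of $\partial\Hb^2$ to $\Fc$ is \emph{positive} if it takes cyclically ordered tuples to positive tuples. The \emph{$\phi$-entropy} of $\rho$ is the exponential growth rate of the number of hyperbolic conjugacy classes $[\gamma]$ with $\phi(\nu(\rho(\gamma)))\le T$. We use the following facts from \cite[Cor.\ 1.7, Thm.\ 2.3, \S9 and Prop.\ 11.2]{CZZ}.

\begin{theorem}[Canary--Zhang--Zimmer]\label{thm:CZZ}
Let $\rho:\Gamma\to\PSL(d,\Rb)$ be Hitchin and let $\phi$ be normalized.
\begin{enumerate}
\item Each compact subset of $\Gs$ has finite preimage under $\rho$, and $\delta^\phi(\rho)\le1$.
\item If $\Gamma$ is finitely generated, then $\delta^\phi(\rho)$ is the $\phi$-entropy of $\rho$. Moreover, there is $C$ such that each conjugacy class on which $\nu\circ\rho\neq0$ contains an element $\gamma$ with $\|\kappa(\rho(\gamma))-\nu(\rho(\gamma))\|\le C$.
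\end{enumerate}
\end{theorem}

\subsection{Adapted frames}
Let $Z\subset\partial\Hb^2$ have at least three points, and let $\xi:Z\to\Fc$ be positive. For $x\in Z$, the orientation of the circle gives a linear order $<_x$ on $Z-\{x\}$. Suppose that $g\in\Gs$ satisfies $gF^+=\xi(x)$ and $gF^-=\xi(y)$. For $z\ne x$, define $u_g(z)\in\Us^+$ by
\[\xi(z)=g\,u_g(z)F^-.\]
We call $g$ a \emph{frame adapted to $(x,y)$} if $u_g(z)^{-1}u_g(z')\in\Us^+_{>0}$ whenever $z<_xz'$. The functions $\chi_k\circ u_g$ are then strictly increasing. For $a\in\af$,
\begin{equation}\label{eq:scale}
\chi_k(u_{ge^a}(z))=e^{-\alpha_k(a)}\chi_k(u_g(z)).
\end{equation}

\begin{lemma}\label{lem:frames}
The frames adapted to $(x,y)$ form a single coset $g\As$. If $g$ is one of them, then:
\begin{enumerate}
\item $gu_g(z)$ is adapted to $(x,z)$ for $z\ne x$;
\item $gw$ is adapted to $(y,x)$;
\item $gl_g(z)$ is adapted to $(z,y)$ for $z\neq y$, where $l_g(z)=wu_{gw}(z)w\in\Us^-$.
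\end{enumerate}
\end{lemma}

\begin{proof}
Fix a third point $z$. The elements taking $(F^+,F^-)$ to $(\xi(x),\xi(y))$ form $2^{d-1}$ cosets of $\As$, which are distinguished by the signs of the numbers $\chi_k(u_g(z))$. By positivity, for each finite subset of $Z$ containing $x,y,z$, one of these cosets is adapted on that subset. The signs at $z$ determine this coset, so it does not depend on the subset. This proves the first claim.

Part (1) is immediate. For (2) it suffices to check the signs at $z$. If $y<_xz$, then $g^{-1}\xi(z)\in\Us^+_{>0}F^-=\Us^-_{>0}F^+$, so $u_{gw}(z)\in(\Us^+_{>0})^{-1}$. This is correct, because $z<_yx$. The case $z<_xy$ is symmetric. Part (3) follows from (1) and (2).
\end{proof}

From now until Section \ref{sec:rigidity}, $\rho:\Gamma\to\PSL(d,\Rb)$ is Hitchin with limit map $\xi:\Lambda\to\Fc$, and frames are adapted for $\xi$. If $g$ is adapted to $(x,y)$, then $\rho(\gamma)g$ is adapted to $(\gamma x,\gamma y)$.

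\section{Round frames}

In this section, we study the frames in which $\xi$ is close to the Veronese curve $s\mapsto\exp(sE)F^-$. The number $\tau>0$ is assumed to be small in terms of $d$.

\begin{definition}
A frame $g$ adapted to $(x,y)$ is \emph{$\tau$-round} if for each $s\in[-5,5]$ there is $z\in\Lambda-\{x\}$ with $|\chi_k(u_g(z))-s|\le\tau$ for all $k$.
\end{definition}

\begin{lemma}\label{lem:round}
If $g$ is $\tau$-round and $s=\chi_k(u_g(z))\in[-4,4]$ for some $k$, then
\[u_g(z)=\exp(sE)+O(\tau).\]
\end{lemma}

\begin{proof}
For each integer $n$ with $|3n\tau|\le5$, choose a point $z_n$ as in the definition for the parameter $3n\tau$, with $z_0=y$. These points increase with $n$, and $z$ lies between two consecutive ones. By \eqref{eq:tp}, it suffices to show that $p_n=u_g(z_n)$ equals $\exp(3n\tau E)+O(\tau)$. We treat $n\ge0$. For $n<0$ the same argument applies to $p_n^{-1}$.

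Write $p_m=p_{m-1}u_m$, so that $u_m\in\Us^+_{>0}$ and $\chi_k(u_m)\le5\tau$ for all $k$. By \eqref{eq:tp}, the $p_m$ are bounded and $(u_m)_{ij}=O(\tau^2)$ for $j\ge i+2$. Since $n=O(1/\tau)$,
\[(p_n)_{ij}=\sum_{m=1}^n(p_{m-1})_{i,j-1}\,\chi_{j-1}(u_m)+O(\tau)\qquad(i<j).\]
We induct on $j-i$. By the inductive hypothesis,
\[(p_{m-1})_{i,j-1}=\frac{\chi_{j-1}(p_{m-1})^{j-i-1}}{(j-i-1)!}+O(\tau).\]
Up to $O(\tau)$, the sum above is therefore a Riemann sum of mesh $O(\tau)$ for the integral of $t^{j-i-1}/(j-i-1)!$ over $[0,\chi_{j-1}(p_n)]$. Hence $(p_n)_{ij}=(3n\tau)^{j-i}/(j-i)!+O(\tau)$.
\end{proof}

Since $w\exp(\pm E)F^-=\exp(\mp E)F^-$, we also have
\begin{equation}\label{eq:flip}
u_g(z)=\exp(\pm E)+O(\tau)\quad\Longrightarrow\quad u_{gw}(z)=\exp(\mp E)+O(\tau).
\end{equation}
We use this to compare the round frames at the two ends of a geodesic.

\begin{lemma}\label{lem:match}
If $g$ and $ge^aw$ are $\tau$-round and $|\alpha_1(a)|\le\tau$, then $a=O(\tau)$.
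\end{lemma}

\begin{proof}
Choose $z$ with $u_g(z)=\exp E+O(\tau)$. As $ge^aw=gwe^{-a^*}$, equations \eqref{eq:scale} and \eqref{eq:flip} give
\[\chi_k(u_{ge^aw}(z))=-e^{\alpha_{d-k}(a)}(1+O(\tau)).\]
For $k=d-1$ this is $-1+O(\tau)$. By Lemma \ref{lem:round}, the same holds for every $k$.
\end{proof}

A round frame also determines two almost Fuchsian ideal triangles.

\begin{lemma}\label{lem:triangle}
If $g$ is $\tau$-round, there are adapted frames $h(s,i)$, for $s\in\{0,1\}$ and $i\in\Zb/3$, such that
\begin{enumerate}
\item $g^{-1}h(s,i)=\iota(S^sP^i)+O(\tau)$;
\item $h(s,i)^{-1}h(s,i+1)w$ is upper triangular and $h(s,i)^{-1}h(s,i-1)w$ is lower triangular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be adapted to $(x,y)$, and choose $z$ with $u_g(z)=\exp E+O(\tau)$. Set
\[h(0,0)=g,\qquad h(0,1)=gu_g(z)w,\qquad h(0,-1)=gwu_{gw}(z).\]
These are adapted to $(x,y)$, $(z,x)$ and $(y,z)$, which gives (2). Part (1) follows from \eqref{eq:flip}, since $P=RS$ and $P^{-1}=SR^{-1}$. For $s=1$, repeat the construction with $gw$ and a point $z'$ such that $u_g(z')=\exp(-E)+O(\tau)$.
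\end{proof}

Finally, positivity constrains the difference between two nearby frames. This is what makes our exponent independent of $d$.

\begin{lemma}\label{lem:graded}
If $g,g'$ are adapted frames and $p=g^{-1}g'=1+O(\tau)$, then $D_t^{\pm1}pD_t^{\mp1}=1+O(t\tau)$ for $1\le t\le1/\tau$.
\end{lemma}

\begin{proof}
Let $g'$ be adapted to $(x',y')$. By Lemma \ref{lem:frames}, $p=ula$, where $u=u_g(y')$, $l=l_{gu}(x')$ and $a\in\As$. This decomposition is smooth near the identity, so each factor is $1+O(\tau)$. Each of $u$ and $l$ is trivial, or lies in $\Us^\pm_{>0}$, or has its inverse there. By \eqref{eq:tp} and its transpose, their $(i,j)$ entries are $O(\tau^{|i-j|})$. Conjugation by $D_t^{\pm1}$ multiplies such an entry by at most $t^{|i-j|}$.
\end{proof}

\section{Shadows of admissible elements}\label{sec:shadows}

In this section, we find large finite subsets of $\Gamma$ whose shadows are disjoint and have nearly the same size for every simple root. Here and in Section \ref{sec:invariant}, $C$ denotes a constant which may change from line to line. It may depend on $\rho$ and on the parameters that have been fixed, but not on $\gamma$ or on the pair $(\Ac,b)$ introduced below.

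Fix six points $x_-,x_0,x_+,y_-,y_0,y_+$ of $\Lambda$ in positive cyclic order, and consider the disjoint arcs $I^-=[x_-,x_+]$ and $I^+=[y_-,y_+]$. After conjugating $\rho$, we may assume that the identity is adapted to $(x_0,y_0)$. We write $u=u_{\rm id}$ and $l=l_{\rm id}$. An element $\gamma\in\Gamma$ is \emph{admissible} if $\gamma I^+\subset I^+$ and $\gamma^{-1}I^-\subset I^-$. The next lemma is a standard argument of Abels--Margulis--Soifer type \cite{AMS}.

\begin{lemma}\label{lem:AMS}
Restricting the series which defines $\delta^\phi(\rho)$ to admissible elements does not change its critical exponent.
\end{lemma}

\begin{proof}
By minimality and compactness, there is a finite symmetric set $\Phi\subset\Gamma$ such that each point of $\Lambda$ is moved into the interior of $I^+$ by some element of $\Phi$, and into the interior of $I^-$ by some element of $\Phi$.

Let $\gamma_n$ be distinct elements. After passing to a subsequence, $\gamma_n$ has an attracting point $p$ and a repelling point $q$ in $\Lambda$. Choose $f,f'\in\Phi$ with $fp$ in the interior of $I^+$ and $f'^{-1}q$ in the interior of $I^-$. Then $f\gamma_nf'$ is admissible for large $n$. Hence $\Phi\gamma\Phi$ contains an admissible element for all but finitely many $\gamma$. Multiplication by $\Phi$ changes $\kappa\circ\rho$ by a bounded amount, and the lemma follows.
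\end{proof}

If $\gamma$ is admissible, then $\rho(\gamma)l(\gamma^{-1}x_0)$ and $u(\gamma y_0)$ are both adapted to $(x_0,\gamma y_0)$. We may therefore define $b(\gamma)\in\af$ by
\begin{equation}\label{eq:gauss}
\rho(\gamma)\,l(\gamma^{-1}x_0)=u(\gamma y_0)\,e^{-b(\gamma)}.
\end{equation}
There is a symmetry which exchanges $(x_0,I^-)$ with $(y_0,I^+)$, and replaces the identity frame by $w$ and $\gamma$ by $\gamma^{-1}$. We call the result the \emph{reversed setting}. Rewriting \eqref{eq:gauss} as $\rho(\gamma)^{-1}u(\gamma y_0)w=l(\gamma^{-1}x_0)we^{-b(\gamma)^*}$ shows that it replaces $b(\gamma)$ by $b(\gamma)^*$.

\begin{lemma}\label{lem:shadow}
Let $\gamma$ be admissible.
\begin{enumerate}
\item For all $k$ and both signs,
\[C^{-1}e^{-\alpha_k(b(\gamma))}\le\big|\chi_k(u(\gamma y_\pm))-\chi_k(u(\gamma y_0))\big|\le Ce^{-\alpha_k(b(\gamma))}.\]
\item $\|\kappa(\rho(\gamma))-b(\gamma)^*\|\le C$.
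\item At most $C$ admissible elements $\gamma'$ satisfy both $\gamma I^+\cap\gamma'I^+\ne\emptyset$ and $|\alpha_k(b(\gamma)-b(\gamma'))|\le1$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $l_\gamma=l(\gamma^{-1}x_0)$. For $z\in I^+\cap\Lambda$, equation \eqref{eq:gauss} gives
\begin{equation}\label{eq:shadow}
u(\gamma z)=u(\gamma y_0)\,e^{-b(\gamma)}u_{l_\gamma}(z)\,e^{b(\gamma)}.
\end{equation}
By continuity and compactness, $l(x)$, $u(z)$ and $u_{l(x)}(z)$ are bounded for $x\in I^-\cap\Lambda$ and $z\in I^+\cap\Lambda$. Likewise, $|\chi_k(u_{l(x)}(y_\pm))|$ is bounded away from $0$. This proves (1).

Since $\gamma I^+\subset I^+$, part (1) implies that $\alpha_k(b(\gamma))\ge-C$ for all $k$. So $b(\gamma)$ is within bounded distance of $\af^+$, and (2) follows from \eqref{eq:gauss}.

In (3), the two arcs have endpoints in $\Lambda$, so $\gamma z=\gamma'z'$ for some $z,z'\in I^+\cap\Lambda$. By \eqref{eq:gauss} and \eqref{eq:shadow},
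\[\rho(\gamma^{-1}\gamma')=l_\gamma\,u_{l_\gamma}(z)\,e^{b(\gamma)-b(\gamma')}\,u_{l_{\gamma'}}(z')^{-1}\,l_{\gamma'}^{-1}.\]
This lies in a fixed compact set, so Theorem \ref{thm:CZZ}(1) applies.
\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $\phi$ is interior, that $\eta,\tau\in(0,1)$, and that $\delta^\phi(\rho)>1-c_\phi\eta/2$. Then there are pairs $(\Ac,b)$, consisting of a finite set $\Ac$ of admissible elements and a vector $b\in\af$, with $H=\log\#\Ac$ arbitrarily large and such that:
\begin{enumerate}
\item $|\alpha_k(b(\gamma)-b)|\le\tau$ for all $\gamma\in\Ac$ and all $k$;
\item the arcs $\gamma I^+$, $\gamma\in\Ac$, are pairwise disjoint, and so are the arcs $\gamma^{-1}I^-$;
\item $H-C\le\alpha_k(b)\le(1+\eta)H+C$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=(1+c_\phi\eta)^{-1}$, so that $s<\delta^\phi(\rho)$. Partition $\af$ into cubes of side $\tau$ in the coordinates $\alpha_k$. By Lemma \ref{lem:shadow}(2), the vectors $b(\gamma)$ lie within bounded distance of $\af^+$, where $\phi$ is comparable to a norm. We claim that infinitely many cubes, with center $b$ say, contain $b(\gamma)$ for at least $e^{s\phi(b^*)}$ admissible elements $\gamma$. Otherwise, Lemmas \ref{lem:AMS} and \ref{lem:shadow}(2) would give $\delta^\phi(\rho)\le s$.

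Apply Lemma \ref{lem:shadow}(3) in both settings. For each such cube, we obtain a set $\Ac$ which satisfies (1) and (2), and has $H\ge s\phi(b^*)-C$. The function $\chi_k\circ u$ is increasing and bounded on $I^+\cap\Lambda$. So (2) and Lemma \ref{lem:shadow}(1) give $e^He^{-\alpha_k(b)}\le C$, which is the lower bound in (3). Finally,
\[\sum_kc_k\big(\alpha_{d-k}(b)-H\big)=\phi(b^*)-H\le c_\phi\eta H+C.\]
Each summand is at least $-C$ and each $c_k$ is at least $c_\phi$, so the upper bound follows.
\end{proof}

\section{Almost invariant sets of frames}\label{sec:invariant}

Let $K$ be an integer which is large in terms of $d$. We write $g\approx g'$ if $g^{-1}g'=1+O(1/K)$. This relation is preserved by left multiplication, and by right multiplication by elements bounded in terms of $d$.

\begin{proposition}\label{prop:invariant}
Suppose that $\phi$ is interior and $\delta^\phi(\rho)>1-c_\phi K^{-5}/2$. Then there exist a non-empty finite set $V$ and $O(1/K)$-round frames $g(v)$, $v\in V$, with the following property. For each $B\in\{R^2,L^2\}$ there is an injection $\sigma_B$ into $V$, defined on all but a proportion $O(K^{-1/2})$ of $V$, such that for each $v$ in its domain there is $\gamma\in\Gamma$ with
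\[\rho(\gamma)\,g(\sigma_Bv)\approx g(v)\,\iota(B).\]
\end{proposition}

The rest of this section contains the proof. Let $(\Ac,b)$ be given by Proposition \ref{prop:count} with $\eta=K^{-5}$, $\tau=1/K$ and $H$ sufficiently large. Set
\[\beta=\alpha_1(b),\qquad N=\left\lfloor\frac{\beta}{2\log K}\right\rfloor,\qquad\lambda_n=e^{-\beta/2}K^{N-2n}.\]
Then $K^{-1}<\lambda_0\le1$ and $\lambda_n\lambda_{N-n}=e^{-\beta}$.

\subsection{Uniform scales}
For $z\in I^+\cap\Lambda$, let $t(z)=\chi_1(u(z))$. Define a continuous increasing function $f_k:\Rb\to\Rb$ by $f_k(t(z))=\chi_k(u(z))$, extending affinely over the bounded complementary intervals and with slope one over the unbounded ones. Let $\mu_k$ be its Stieltjes measure, so that $\mu_1$ is Lebesgue measure. Let $m$ be the uniform probability measure on the points $t_\gamma=t(\gamma y_0)$, $\gamma\in\Ac$.

Let $\Pc_n$ be the partition of $\Rb$ into the intervals $[iK\lambda_n,(i+1)K\lambda_n)$, $i\in\Zb$. Each $Q\in\Pc_n$ is the union of $K^2$ intervals $Q_1<\dots<Q_{K^2}$ of $\Pc_{n+1}$, its \emph{children}. If $m(Q)>0$, we consider the probability vectors
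\[m^Q(i)=\frac{m(Q_i)}{m(Q)}\qquad\text{and}\qquad\mu_k^Q(i)=\frac{\mu_k(Q_i)}{\mu_k(Q)}.\]
We call $Q$ \emph{uniform} if $\sum_i|m^Q(i)-\mu^Q_k(i)|\le\frac12K^{-2}$ for every $k$. Since $\mu_1^Q(i)=K^{-2}$, all these vectors are then within $K^{-2}$ of the constant vector in $\ell^1$, and every child has positive $m$-measure.

Consider pairs $(\gamma,n)\in\Ac\times\{0,\dots,N\}$. Such a pair is \emph{good} if the interval $Q\in\Pc_n$ containing $t_\gamma$ is uniform, and $t_\gamma$ is at distance at least $6\lambda_n$ from both ends of $Q$.

\begin{lemma}\label{lem:good}
All but a proportion $O(K^{-1/2})$ of the pairs are good.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shadow}(1), there is $N'\in[N-C,N]$ such that the intervals of $\Pc_{N'}$ are longer than every interval $[t(\gamma y_-),t(\gamma y_+)]$, $\gamma\in\Ac$, and have length at most $Ce^{-\beta}$. If $Q\in\Pc_{N'}$ contains $t_\gamma$, then it contains $[t(\gamma y_-),t_\gamma]$ or $[t_\gamma,t(\gamma y_+)]$. Hence $\mu_k(Q)\ge C^{-1}e^{-\alpha_k(b)}$. The points $t_\gamma$ are $C^{-1}e^{-\beta}$-separated, so $m(Q)\le Ce^{-H}$.

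Define
\[\mathcal E_k(n)=\sum_{Q\in\Pc_n}m(Q)\log\frac{m(Q)}{\mu_k(Q)}.\]
The preceding bounds and Proposition \ref{prop:count}(3) give
\[\mathcal E_k(N')\le\alpha_k(b)-H+C\le\eta\beta+C.\]
The intervals of $\Pc_0$ with positive $m$-measure lie in a fixed bounded set, so Jensen's inequality gives $\mathcal E_k(0)\ge-C$. The sum
\[\sum_{n<N'}\ \sum_{Q\in\Pc_n}m(Q)\sum_im^Q(i)\log\frac{m^Q(i)}{\mu_k^Q(i)}\]
telescopes to $\mathcal E_k(N')-\mathcal E_k(0)\le\eta\beta+C$. Each inner sum is non-negative. If $Q$ is not uniform, Pinsker's inequality shows that the inner sum is at least $K^{-4}/8$ for some $k$. The proportion of pairs whose interval is not uniform is therefore at most
\[\frac{8dK^4\eta\beta+C}{N+1}.\]
Since $\beta\le2(N+1)\log K$, this is $O(K^{-1}\log K)$ once $H$, and hence $N$, is large enough. Within a uniform interval, the points within $6\lambda_n$ of an end have relative $m$-measure $O(1/K)$.
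\end{proof}

For a good pair with interval $Q$, define $a_Q\in\af$ by $e^{\alpha_k(a_Q)}=\mu_k(Q)/K$, and set
\[g^+(\gamma,n)=u(\gamma y_0)\,e^{a_Q}.\]
This frame is adapted to $(x_0,\gamma y_0)$, and $\alpha_1(a_Q)=\log\lambda_n$.

\begin{lemma}\label{lem:forward}
The frames $g^+(\gamma,n)$ are $O(1/K)$-round. There is an injection $(\gamma,n)\mapsto(\gamma',n)$ between sets of good pairs, defined on all but a proportion $O(K^{-1/2})$ of the pairs, such that $g^+(\gamma',n)\approx g^+(\gamma,n)\iota(R^2)$.
\end{lemma}

\begin{proof}
Let $g=g^+(\gamma,n)$. If $t_{\gamma'}\in Q$, then \eqref{eq:scale} and uniformity give, for all $k$,
\begin{equation}\label{eq:coords}
\chi_k(u_g(\gamma'y_0))=K\,\frac{f_k(t_{\gamma'})-f_k(t_\gamma)}{\mu_k(Q)}=\frac{t_{\gamma'}-t_\gamma}{\lambda_n}+O(1/K).
\end{equation}
Every child of $Q$ has length $\lambda_n/K$ and contains some $t_{\gamma'}$. Hence $g$ is $O(1/K)$-round.

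In each uniform $Q\in\Pc_n$, and for each $i\le K^2-2K$, match as many points $t_\gamma\in Q_i$ as possible injectively with points $t_{\gamma'}\in Q_{i+2K}$. The points left without an image have relative measure at most
\[\sum_{i\le K^2-2K}|m^Q(i)-m^Q(i+2K)|+\sum_{i>K^2-2K}m^Q(i)=O(1/K).\]
Now discard the matches which involve a pair that is not good. By injectivity and Lemma \ref{lem:good}, this removes a proportion $O(K^{-1/2})$. For a remaining match, the right side of \eqref{eq:coords} is $2+O(1/K)$. By Lemma \ref{lem:round},
\[g^{-1}g^+(\gamma',n)=u_g(\gamma'y_0)=\exp(2E)+O(1/K).\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:invariant}}
The conclusions of Proposition \ref{prop:count} also hold in the reversed setting. Repeat the construction there, with $\chi_{d-1}$ in the role of $\chi_1$. Since $\alpha_{d-1}(b^*)=\beta$, we may use the same $N$ and $\lambda_n$. We obtain a notion of \emph{backward good} pair, and $O(1/K)$-round frames
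\[g^-(\gamma,n)=l(\gamma^{-1}x_0)\,w\,e^{a'}\qquad\text{with}\qquad\alpha_{d-1}(a')=\log\lambda_n,\]
for which Lemmas \ref{lem:good} and \ref{lem:forward} hold.

Let $V$ be the set of good pairs $v=(\gamma,n)$ for which $(\gamma,N-n)$ is backward good. It contains all but a proportion $O(K^{-1/2})$ of the pairs. Set $g(v)=g^+(\gamma,n)$. By \eqref{eq:gauss},
\[\rho(\gamma)g^-(\gamma,N-n)=g(v)\,e^{a}w,\qquad\text{where}\qquad a=-a_Q-b(\gamma)-a'^*.\]
We have $\alpha_1(a)=-\log(\lambda_n\lambda_{N-n})-\alpha_1(b(\gamma))=\alpha_1(b-b(\gamma))$, which is at most $1/K$ in absolute value. Roundness is invariant under $\rho(\Gamma)$, so Lemma \ref{lem:match} gives
\begin{equation}\label{eq:twosided}
\rho(\gamma)g^-(\gamma,N-n)\approx g(v)w.
\end{equation}

Let $\sigma_{R^2}$ be the injection of Lemma \ref{lem:forward}, restricted so that its domain and range lie in $V$. Next, suppose that the reversed injection takes $(\gamma,N-n)$ to $(\gamma',N-n)$, and that $v=(\gamma,n)$ and $v'=(\gamma',n)$ lie in $V$. By \eqref{eq:twosided},
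\[\rho(\gamma')^{-1}g(v')w\approx\rho(\gamma)^{-1}g(v)w\,\iota(R^2).\]
Since $SR^{-2}S=L^2$, this says that $\rho(\gamma'\gamma^{-1})g(v)\approx g(v')\iota(L^2)$. We set $\sigma_{L^2}(v')=v$. Both injections are defined on all but a proportion $O(K^{-1/2})$ of $V$. \qed

\section{Almost Fuchsian subgroups}

In this section, we assemble the frames of Proposition \ref{prop:invariant} into a subgroup modelled on a subgroup of $\PSL(2,\Zb)$.

\begin{proposition}\label{prop:subgroup}
If $K$ is large in terms of $d$ and the conclusion of Proposition \ref{prop:invariant} holds, then $\Gamma$ has an $O(K^{-1/3}\log K)$-Fuchsian subgroup.
\end{proposition}

\subsection{A trivalent graph}
Let $M=\lfloor K^{1/3}\rfloor$, and write $\sigma_0={\rm id}$, $\sigma_1=\sigma_{R^2}$ and $\sigma_{-1}=\sigma_{L^2}$. We form a ribbon graph with vertex set $V\times\{1,\dots,M\}\times\{0,1\}$. The vertex $(v,m,s)$ has three cyclically ordered half-edges $(v,m,s,i)$, $i\in\Zb/3$. For $i\in\{-1,0,1\}$, we join
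\[(v,m,0,i)\quad\text{to}\quad(\sigma_iv,m+i,1,-i)\]
whenever the latter exists, and say that this edge has \emph{type} $i$. The remaining half-edges are \emph{free}. They form a proportion $O(1/M)$ of all half-edges. Hence some connected component $Y$, with $n$ vertices say, has $O(n/M)$ free half-edges.

A non-trivial conjugacy class in $\pi_1(Y)$ is represented by a closed path without backtracking. If the path enters a vertex at index $i$, we record the letter $R$ or $L$ according to whether it leaves at index $i+1$ or $i-1$. Along a run of equal letters, the path alternates between two different edge types. The coordinate $m$ therefore changes by the same non-zero amount every two steps, and runs have length $O(M)$. Up to cyclic permutation, the word of the path is thus
\begin{equation}\label{eq:word}
R^{a_1}L^{b_1}\cdots R^{a_r}L^{b_r}\qquad\text{with $r\ge1$ and $1\le a_i,b_i=O(M)$.}
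\end{equation}

Take one ideal triangle for each vertex of $Y$, glue them without shear along the edges of $Y$, and attach a half-plane at each free half-edge. The triangles develop into the Farey tessellation. We obtain a complete hyperbolic surface $\Sigma$ with faithful holonomy $j_0:\pi_1(Y)\to\PSL(2,\Zb)$, and the holonomy of a closed path $c$ is conjugate to its word \eqref{eq:word}. Since $R^aL^b\ge RL$ entrywise,
\begin{equation}\label{eq:length}
\ell(j_0(c))\ge r\,\ell(RL).
\end{equation}
In particular $j_0(\pi_1(Y))$ has no parabolic elements, so $j_0$ is convex cocompact.

\begin{lemma}\label{lem:exponent}
$\delta(j_0)\ge1-O(M^{-1}\log M)$.
\end{lemma}

\begin{proof}
Let $\Sigma_0\subset\Sigma$ be the union of the triangles, which has area $\pi n$. The function ${\rm ht}(z)=\max_{\gamma\in\PSL(2,\Zb)}\log{\rm Im}(\gamma z)$ descends to a $1$-Lipschitz function on $\Sigma$. Consider the compactly supported $1$-Lipschitz function
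\[\psi=\min\big\{1,\ {\rm dist}(\cdot,\Sigma-\Sigma_0),\ \max\{0,1+\log M-{\rm ht}\}\big\}.\]
The set $\Sigma_0\cap\{{\rm ht}>\log M\}$ has area $3n/M$. Any other point of $\Sigma_0$ at which $\psi<1$ is within distance $1$ of a point of a free side with ${\rm ht}\le1+\log M$. On each free side, such points form a segment of length $2+2\log M$. Hence $\psi=1$ on $\Sigma_0$ outside a set of area $O(nM^{-1}\log M)$, and the Rayleigh quotient of $\psi$ is $O(M^{-1}\log M)$.

By the Elstrodt--Patterson--Sullivan theorem \cite{sullivan}, the bottom of the spectrum of $\Sigma$ is $\frac14$ if $\delta(j_0)\le\frac12$, and is $\delta(j_0)(1-\delta(j_0))$ otherwise. The lemma follows.
\end{proof}

In particular, $\pi_1(Y)$ is non-abelian, so $j_0$ is a Schottky representation.

\subsection{Proof of Proposition \ref{prop:subgroup}}
To the half-edge $e=(v,m,s,i)$ we assign the frame $h(e)=h(s,i)$ which Lemma \ref{lem:triangle} associates to $g(v)$. For $i=0,1,-1$, the element $P^iSP^iS$ equals $1,R^2,L^2$ respectively. Proposition \ref{prop:invariant} therefore shows that, for each edge $\{e,\bar e\}$, there are $\gamma_e=\gamma_{\bar e}^{-1}\in\Gamma$ with
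\[\rho(\gamma_e)h(\bar e)=h(e)\,w\,p_e,\qquad p_e=1+O(1/K).\]
The labels $\gamma_e$ define a homomorphism $f:\pi_1(Y)\to\Gamma$.

Let $c$ be a closed path with word \eqref{eq:word}. Then $\rho(f(c))$ is conjugate to the product of the matrices
\[\big(h(e)^{-1}h(e')w\big)\,p_{e'},\]
one for each letter, where $e$ and $e'$ are the half-edges at which $c$ enters and leaves the corresponding vertex.

Consider a run $R^a$. By Lemma \ref{lem:triangle}, each factor in parentheses is upper triangular and equal to $\exp E+O(1/K)$. Lemma \ref{lem:graded} applies to each $p_{e'}$. So conjugation by $D_a^{-1}$ turns the matrix of each letter into $\exp(E/a)+O(a/K)$. Since $a^2/K=O(1/M)$, the product over the run is
\[D_aR'D_a^{-1}\qquad\text{with}\qquad R'=\iota(R)+O(1/M).\]
In the same way, a run $L^b$ gives $D_b^{-1}L'D_b$ with $L'=\iota(L)+O(1/M)$. A block $R^aL^b$ thus contributes $D_a(R'D_{ab}^{-1}L')D_b$, while
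\[\iota(R^aL^b)=D_a\big(\iota(R)D_{ab}^{-1}\iota(L)\big)D_b.\]

Fix $k$. The largest entry $\Delta$ of the diagonal matrix $\Ext^kD_{ab}^{-1}$ is its last one. The matrices $\Ext^k\iota(R)$ and $\Ext^k\iota(L)$ are non-negative. The last column of the first and the last row of the second are positive. Hence every entry of $\Ext^k(\iota(R)D_{ab}^{-1}\iota(L))$ is at least a constant multiple of $\Delta$. Replacing $\iota(R)$ and $\iota(L)$ by $R'$ and $L'$ changes each entry by $O(\Delta/M)$. So in the $k$-th exterior power, each entry of the matrix of a block is $1+O(1/M)$ times the corresponding entry for $\iota(R^aL^b)$.

The spectral radius of a positive matrix is monotone in its entries. It follows that
\[\omega_k(\nu(\rho(f(c))))=\omega_k(\nu(\iota(j_0(c))))+O(r/M)\]
for all $k$. Using \eqref{eq:length}, we conclude that
\[\alpha_k(\nu(\rho(f(c))))=\big(1+O(1/M)\big)\,\ell(j_0(c)).\]
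In particular, $f$ is injective. By Lemma \ref{lem:exponent}, the subgroup $f(\pi_1(Y))$, with the representation $j=j_0\circ f^{-1}$, is $O(M^{-1}\log M)$-Fuchsian. \qed

\section{Entropy rigidity}\label{sec:rigidity}

We can now prove our main result, which we restate with a slightly more general lower bound.

\begin{theorem}\label{thm:main body}
There is $c(d)>0$ such that, for every Hitchin representation $\rho:\Gamma\to\PSL(d,\Rb)$ and every normalized $\phi$,
\[1-2\df(\rho)\le\delta^\phi(\rho)\le1-c(d)\,c_\phi\df(\rho)^{16}.\]
The lower bound holds for every non-negative function $\phi$ on $\af^+$ with $\phi\le\max_k\alpha_k$.
\end{theorem}

\begin{proof}
Let $\Gamma'$ be $\epsilon$-Fuchsian, where $\epsilon<1$, with Schottky representation $j$. We apply Theorem \ref{thm:CZZ}(2) to $\rho|_{\Gamma'}$. Each non-trivial conjugacy class of $\Gamma'$ with $\ell(j(\gamma))\le T$ has a representative satisfying
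\[\max_k\alpha_k(\kappa(\rho(\gamma)))\le(1+\epsilon)T+C.\]
The number of these classes has exponential growth rate $\delta(j)$. Hence
\[\delta^\phi(\rho)\ge\frac{1-\epsilon}{1+\epsilon}\ge1-2\epsilon.\]
This proves the lower bound, which is trivial if $\df(\rho)=1$.

If $c_\phi\df(\rho)=0$, the upper bound is Theorem \ref{thm:CZZ}(1). Assume otherwise. By Propositions \ref{prop:invariant} and \ref{prop:subgroup}, there are $K_0$ and $C_0$, depending only on $d$, such that for all integers $K\ge K_0$,
\[\delta^\phi(\rho)>1-\tfrac12c_\phi K^{-5}\quad\Longrightarrow\quad\df(\rho)\le C_0K^{-5/16}.\]
Let $K\ge K_0$ be the least integer with $C_0K^{-5/16}<\df(\rho)$. Then $\delta^\phi(\rho)\le1-\frac12c_\phi K^{-5}$. Since $\df(\rho)\le1$, we have $K^5=O(\df(\rho)^{-16})$.
\end{proof}

\begin{corollary}\label{cor:X body}
There is $c'(d)>0$ such that every Hitchin representation $\rho$ into $\PSL(d,\Rb)$ satisfies $1-2\df(\rho)\le\delta_X(\rho)\le1-c'(d)\df(\rho)^{16}$.
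\end{corollary}

\begin{proof}
The displacement of the basepoint of $X$ by $g$ is $\|\kappa(g)\|$, for a Euclidean norm on $\af$. Let $H_1,\dots,H_{d-1}$ be the basis of $\af$ dual to the simple roots. These vectors have positive inner products with each other, and our scaling makes $H_0=\sum H_k$ a unit vector. Hence $\phi_0=\langle H_0,\cdot\rangle$ is interior, and on $\af^+$ we have
\[\phi_0\le\|\cdot\|\le\max_k\alpha_k.\]
Apply the upper bound of Theorem \ref{thm:main body} to $\phi_0$ and the lower bound to $\|\cdot\|$.
\end{proof}

\section{Functionals on the boundary of the cone}\label{sec:boundary}

In this section, we prove Theorem \ref{thm:example}. The construction glues positive polygons as in the Schottky presentations of Burelle--Treib \cite{BT}. Our polygons degenerate to a $(d+1)$-gon in $\mathbb P(\Rb^d)$. This choice was suggested by the polygons which Dumas and Wolf \cite{DW} attach to polynomial cubic differentials.

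\subsection{Positive polygons}
Let $d\ge4$ be even and let $n=d+1$. Define $v_j\in\Rb^d$, $j\in\Zb$, by taking $v_1,\dots,v_d$ to be the standard basis and requiring $\sum_{i=0}^d(-1)^iv_{j+i}=0$ for all $j$. Then $v_{j+n}=-v_j$, and
\begin{equation}\label{eq:det}
\det(v_{j_1},\dots,v_{j_d})=1\qquad\text{whenever}\qquad j_1<\dots<j_d<j_1+n.
\end{equation}
Define $\rs\in\SL(d,\Rb)$ by $\rs v_j=v_{j+1}$. It has order $n$ in $\Gs$.

For odd $k$, let $W_k^-$ be the wedge of the $v_j$ with $|j|<k/2$, in increasing order, and let $W_k^+=\rs W_k^-$. Let $\langle\cdot,\cdot\rangle$ be the determinant pairing of $\Ext^{d-k}\Rb^d$ with $\Ext^k\Rb^d$. The number $\langle W^-_{d-k},\rs^iW_k^-\rangle$ is $1$ for $i=\frac d2,\frac d2+1$, and is $0$ for $i=\frac d2-1,\frac d2+2$. Therefore
\begin{equation}\label{eq:RL}
\Big(\langle W^{\epsilon}_{d-k},\rs^iW_k^{\epsilon'}\rangle\Big)_{\epsilon,\epsilon'\in\{-,+\}}=\begin{cases}R&\text{if }i=\frac d2,\\ L&\text{if }i=\frac d2+1.\end{cases}
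\end{equation}

For $T>0$ and $x\in\Rb$, set
\[v(x)=\sum_{j\in\Zb}e^{-T(x-j)^2}v_j,\]
so that $v(x+1)=\rs v(x)$. Fix $6d$ points very close to $\frac12$, and divide them into six consecutive blocks of $d$ points. We choose them so that the second block is symmetric about $\frac12$. Each block defines a flag. For even $k$, its $k$-plane is spanned by the vectors $v(x)$ at the middle $k$ points. For odd $k$, we use the middle $k+1$ points with the first one omitted. Call the resulting flags $F_1,\dots,F_6$.

\begin{lemma}\label{lem:polygon}
For large $T$, the $6n$-tuple $(F_1,\dots,F_6,\rs F_1,\dots,\rs F_6,\dots,\rs^dF_6)$ is positive.
\end{lemma}

\begin{proof}
Fix $x_1<\dots<x_d<x_1+n$ and expand $\det(v(x_1),\dots,v(x_d))$. The non-zero terms correspond to tuples $(j_a)$ which are distinct modulo $n$. The leading terms as $T\to\infty$ are those which minimize $\sum(x_a-j_a)^2$.

A minimizer is increasing, since exchanging two indices which are out of order decreases the sum. It also has $j_d<j_1+n$, since otherwise replacing $(j_1,j_d)$ by $(j_d-n,j_1+n)$ decreases the sum. By \eqref{eq:det}, the determinant is positive for large $T$.

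Represent each subspace of each flag by the wedge of its spanning vectors in increasing order. Every determinant formed from subspaces of flags in our tuple, taken in order, is then positive. So all triple ratios and double ratios are positive, and the tuple is positive by \cite[\S9]{FG}.
\end{proof}

We use these flags to label, in positive order, the vertices of a regular ideal $6n$-gon $\mathcal D\subset\Hb^2$. A rotation $r$ of $\mathcal D$ of order $n$ then corresponds to $\rs$. Let $e_0,e_1,e_2$ be the sides labelled $(F_1,F_2)$, $(F_3,F_4)$ and $(F_5,F_6)$. Their $r$-translates are the \emph{marked} sides, and no two of them share a vertex. For each marked side, with vertices $y,x$ in positive order, we choose a frame adapted to $(x,y)$, and we do so $\rs$-equivariantly.

If $g$ and $g'$ are the frames of two different marked sides, then Lemma \ref{lem:frames} shows that
\[wg^{-1}g'\in\Us^+_{>0}\Us^-_{>0}\As.\]
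We call these totally positive matrices the \emph{transfer matrices}.

Call $a\in\As$ \emph{symmetric} if $(\log a)^*=\log a$. If $g$ is the frame of $e_0$ and $a$ is symmetric, then $s=gawg^{-1}$ is an involution. Each $s\rs^i$ with $1\le i\le d$ has the form $g(aM)g^{-1}$, where $M$ is a transfer matrix.

\begin{lemma}\label{lem:limit}
There are $T_m\to\infty$ and symmetric elements $a_m$ with the following properties.
\begin{enumerate}
\item $(a_mM)_{11}\ge(3n)^{2d}$ for every transfer matrix $M$ of the polygon with parameter $T_m$.
\item For each odd $k$, suitable scalar multiples of $\Ext^ks_m$ converge to
\[\Pi_k=\langle W^-_{d-k},\cdot\rangle W_k^-+\langle W^+_{d-k},\cdot\rangle W_k^+,\]
where $s_m$ is the involution defined by $T_m$ and $a_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_d$ be the columns of $g$, so that $f_i\in F_2^i\cap F_1^{d+1-i}$. For odd $k$, set
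\[\beta_k=f_1\wedge\dots\wedge f_k\qquad\text{and}\qquad\beta_k'=f_1\wedge\dots\wedge f_{k-1}\wedge f_{k+1}.\]
We first show that $[\beta_k]\to[W_k^+]$ and $[\beta_k']\to[W^-_k]$ as $T\to\infty$.

Consider at most $d$ points $x_a$ very close to $\frac12$. The expansion of the wedge of the $v(x_a)$ has a single leading term. It matches the points, in order, with the block of consecutive integers whose mean is closest to the mean of the $x_a$.

Write the middle $k+1$ points of the second block as $\frac12+y_0<\dots<\frac12+y_k$, so that $\sum y_a=0$. Let $\pi^-$ and $\pi^+$ be the wedges of the $v(\frac12+y_a)$ with $a=k$ and $a=0$ omitted respectively, each divided by its leading coefficient. Then $\pi^\pm\to W_k^\pm$. Since $\pi^+$ represents $F_2^k$, we get $[\beta_k]\to[W_k^+]$.

The vector $\beta_k'$ represents the unique $k$-plane between $F_2^{k-1}$ and $F_2^{k+1}$ which is not transverse to $F_1^{d-k}$. So it is proportional to
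\[\pi^--\lambda\pi^+,\qquad\text{where}\qquad\lambda=\frac{\langle\theta,\pi^-\rangle}{\langle\theta,\pi^+\rangle}\]
and $\theta$ represents $F_1^{d-k}$. Let $p=(d-1-k)/2\ge0$. In the leading terms of these two determinants, the integers matched to the points of $\pi^-$ are increased by $p+1$, and those matched to the points of $\pi^+$ are increased by $p$. The quadratic terms in the exponents cancel, and we find
\[\lim_{T\to\infty}\frac{\log\lambda}T=2(p+1)\sum_{a<k}y_a-2p\sum_{a>0}y_a=-2(p+1)y_k+2py_0<0.\]
Thus $\lambda\to0$ and $[\beta_k']\to[W_k^-]$.

Next, $sf_{d+1-i}=\pm t_if_i$ for some $t_i>0$. As the symmetric element $a$ varies, the ratios $t_k/t_{k+1}$ take all positive values which are invariant under $k\mapsto d-k$. Fix $T$ and the ratios with $k$ odd, and let those with $k$ even tend to infinity. Then (1) eventually holds. For odd $k$, the operator $\Ext^ks$ converges projectively to
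\[\langle\beta_{d-k},\cdot\rangle\beta_k\pm\frac{t_{k+1}}{t_k}\langle\beta'_{d-k},\cdot\rangle\beta_k'.\]
Write $\beta_k=\zeta_k(W_k^++o(1))$ and $\beta_k'=\zeta_k'(W_k^-+o(1))$ as $T\to\infty$. For odd $k$, choose
\[t_k/t_{k+1}=\big|\zeta_k'\zeta'_{d-k}/\zeta_k\zeta_{d-k}\big|,\]
which is invariant under $k\mapsto d-k$. Take the even ratios sufficiently large in terms of $T$, and pass to a subsequence. We obtain (1) and (2), except that the first summand of $\Pi_k$ might appear with a minus sign.

If it did, then by \eqref{eq:RL} the limit of the rescaled operators $\Ext^k(s_m\rs^{d/2}s_m\rs^{d/2+1})$ would act on ${\rm Span}(W_k^-,W_k^+)$ by $JRJL=R^{-1}L$, where $J={\rm diag}(-1,1)$. This matrix has non-real eigenvalues. That is impossible, because $s_m\rs^{d/2}s_m\rs^{d/2+1}$ is conjugate to a totally positive matrix and so has real eigenvalues.
\end{proof}

\subsection{The representation}
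Take copies $\mathcal D_m$, $m\ge1$, of $\mathcal D$, and label $\mathcal D_m$ using the parameter $T_m$. In each quotient $\mathcal D_m/\langle r\rangle$, fold the side $e_0$ by the half-turn about its midpoint. Glue the side $e_2$ of the $m$-th quotient to the side $e_1$ of the next, midpoint to midpoint. Attach half-planes along all remaining sides. The result is $\Gamma\backslash\Hb^2$, where the Fuchsian group $\Gamma$ is the free product of groups $\Gamma_m\cong\Zb/n*\Zb/2$, one for each $m$.

The lifts of the polygons are the vertices of a tree $\mathcal T$ of valence at most $3n$. Since marked sides are uniformly separated, the space of ends of $\mathcal T$ embeds in $\partial\Hb^2$, and its image contains the limit set of $\Gamma$.

We develop the labels along $\mathcal T$. Each lift of $\mathcal D_m$ receives a $\Gs$-translate of its labelling. When two polygons share a side, we require its two frames to be related by $g'=gaw$. Here $a=a_m$ if the side covers the side $e_0$ of $\mathcal D_m$. If it joins $\mathcal D_m$ to $\mathcal D_{m+1}$, then $a$ is a symmetric element $a_m'$ on which all simple roots are so large that:
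\begin{itemize}
\item $(a'_mM)_{11}\ge(3n)^{2d}$ for each transfer matrix $M$ of these two polygons;
\item for any two such matrices $M,M'$ and any $k$, the matrix $\Ext^k(Ma'_mM')$ contracts the Hilbert metric of the positive orthant by a factor of at least $2$.
\end{itemize}
The second condition can be met because $\Ext^k(Ma_m'M')$ tends projectively to a positive matrix of rank one.

The labelling is equivariant for a representation $\rho:\Gamma\to\PSL(d,\Rb)$, and $\rho|_{\Gamma_m}$ is conjugate to the representation generated by $\rs$ and $s_m$. Along a geodesic of $\mathcal T$, the frames $g_t$ of the successive sides by which it leaves the polygons satisfy
\begin{equation}\label{eq:step}
g_{t+1}=g_t\,aM,
\end{equation}
where $a$ is a gluing element and $M$ is a transfer matrix.

\begin{lemma}
The representation $\rho$ is Hitchin.
\end{lemma}

\begin{proof}
Attach the polygons one at a time. When we attach one along a side with frame $g$, the other old vertices lie in $g(\Us^+_{>0})^{-1}F^-$, and the new ones lie in $g\Us^+_{>0}F^-$, with increments in $\Us^+_{>0}$. So $g$ is adapted for the union, and by induction the labelling of all vertices is positive.

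Along a ray of $\mathcal T$, the compact sets $g_t\overline{\Us^+_{>0}F^-}$ are nested, and each lies in the preceding open set $g_{t-1}\Us^+_{>0}F^-$. We claim that they shrink to a point. By Birkhoff's theorem \cite{birkhoff}, each transfer matrix strictly contracts the Hilbert metric of the positive orthant in every exterior power, while elements of $\As$ act isometrically. Either some transfer matrix occurs infinitely often along the ray, or infinitely many of the elements $a'_m$ occur. In both cases the claim follows.

This defines a continuous equivariant map on the space of ends. Finitely many distinct ends are cut off by sides bounding disjoint arcs, and their flags lie in the corresponding open sets $g\Us^+_{>0}F^-$. Inserting these flags one at a time, as in the first paragraph, shows that the map is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
We first bound the defect. Let $\Gamma'\subset\Gamma$ be $\epsilon$-Fuchsian, where $\epsilon<1$, with Schottky representation $j$. It is finitely generated and acts freely on $\mathcal T$. So it has at most $C(3n)^N$ conjugacy classes with translation length at most $N$ in $\mathcal T$. If $\gamma\in\Gamma'$ has translation length $N$, then by \eqref{eq:step} the element $\rho(\gamma)$ is conjugate to a product of $N$ positive matrices whose $(1,1)$ entries are at least $(3n)^{2d}$. Hence
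\[2dN\log(3n)\le\omega_1(\nu(\rho(\gamma)))\le\tfrac{d-1}2(1+\epsilon)\,\ell(j(\gamma))\le d\,\ell(j(\gamma)).\]
It follows that $\delta(j)\le\frac12$. Therefore $\df(\rho)\ge\frac12$.

It remains to bound $\delta^\phi(\rho)$ from below. To a word $B$ in the letters $R$ and $L$ we associate the element $\gamma_B\in\Gamma_m$ obtained by substituting the elements which correspond to $s_m\rs^{d/2}$ and $s_m\rs^{d/2+1}$.

Fix an odd $k$. Let $A_m(B)$ be the operator $\Ext^k\rho(\gamma_B)$, with each factor $\Ext^ks_m$ rescaled as in Lemma \ref{lem:limit}. As $m\to\infty$, the operators $A_m(R)$ and $A_m(L)$ converge to operators with image the plane $Z_k={\rm Span}(W_k^-,W_k^+)$. By \eqref{eq:RL}, these limits act on $Z_k$ by the matrices $R$ and $L$. This has two consequences.
\begin{enumerate}
\item For each non-empty word $B$, we have $\lim_m\|A_m(B)\|\le C|B|$. Here $|B|$ is the sum of the entries of the matrix $B$, and $C$ does not depend on $B$.
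\item Both $\Ext^2A_m(R)$ and $\Ext^2A_m(L)$ converge to projections onto the line $\Ext^2Z_k$. Given $\theta>0$, for large $m$ they preserve a narrow cone about this line and multiply norms in it by at least $e^{-\theta}$. So $\Ext^2A_m(B)$ has spectral radius at least $e^{-\theta N}$ for every word $B$ of length $N$.
\end{enumerate}

For large $x$, let $\mathcal B$ be the set of words $B$ with $|B|>x$ all of whose proper prefixes $B'$ have $|B'|\le x$. These words have $|B|\le2x$ and length at most $2x$, and none is a prefix of another. Taking row sums identifies words with pairs of coprime positive integers. So at least $x^2/C$ words have $|B|\le x$. They are the internal vertices of a binary tree whose set of leaves is $\mathcal B$, and hence $\#\mathcal B\ge x^2/C$.

Let $\lambda_1$ denote spectral radius. Then
\[\alpha_k(\nu(\rho(\gamma_B)))=2\log\lambda_1(A_m(B))-\log\lambda_1\big(\Ext^2A_m(B)\big).\]
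Apply (1), and (2) with $\theta=1/x$. If $m$ is large in terms of $x$, then every concatenation $B$ of $q$ words of $\mathcal B$ satisfies
\[\alpha_k(\nu(\rho(\gamma_B)))\le q(2\log x+C)\]
for all odd $k$, where $C$ is independent of $x$ and $q$. The elements $\gamma_B$ are hyperbolic and cyclically reduced in $\Zb/n*\Zb/2$. They therefore represent at least $(\#\mathcal B)^q/(2xq)$ conjugacy classes of $\Gamma_m$. By Theorem \ref{thm:CZZ}(2), every convex combination $\phi$ of the odd simple roots satisfies
\[\delta^\phi(\rho)\ge\delta^\phi(\rho|_{\Gamma_m})\ge\frac{2\log x-C}{2\log x+C}.\]
Letting $x\to\infty$ and using Theorem \ref{thm:CZZ}(1), we conclude that $\delta^\phi(\rho)=1$. \qed

\end{document}
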